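\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\J}{\mathcal J}
\newcommand{\ph}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\ov}{\overline}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\HypDim}{HypDim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[An elementary proof of the hyperbolic dimension gap]
{An elementary proof of the hyperbolic dimension gap for entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
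Mayer and Urba\'nski proved that some hyperbolic entire functions $f$ satisfy
$\HypDim(f)<\HD(\J_f)<2$. We give a short, self-contained proof. It uses
neither thermodynamic formalism nor Stallard's formula for the dimension of the
Julia set. The upper bounds for both dimensions follow from one inequality for
Hausdorff content.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the following
theorem, which compares the hyperbolic dimension $\HypDim(f)$ of an entire
function $f$ with the Hausdorff dimension $\HD(\J_f)$ of its Julia set.

\begin{thm}[Mayer--Urba\'nski \cite{MU}]\label{main}
Let $1<s<d<2$. The Eremenko--Lyubich class $\cB$ contains a hyperbolic entire
function $f$ with $\HypDim(f)\le s$ and $\HD(\J_f)=d$. In particular,
\[
\HypDim(f)<\HD(\J_f)<2 .
\]
\end{thm}

The last assertion is Theorem 1.1 of \cite{MU}, and the more precise one is
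what the proof there yields. A compact set $X$ with $f(X)\subset X$ is called
hyperbolic if $|(f^j)'|\ge c\kappa^j$ on $X$ for all $j\ge1$, with constants
$c>0$ and $\kappa>1$. Such sets lie in $\J_f$. Following Shishikura \cite{Sh},
$\HypDim(f)$ is the supremum of their Hausdorff dimensions. Earlier examples
with $\HypDim(f)<\HD(\J_f)$, both transcendental \cite{St99,UZ} and polynomial
\cite{AL}, have $\HD(\J_f)=2$.

The proof in \cite{MU} has two parts. The first is Stallard's theorem
\cite{St3,St4} that certain entire functions approximating the model
\begin{equation}\label{model}
z\longmapsto\exp\bigl(e^{(\log z)^{1/\al}}\bigr),\qquad 0<\al<1,
\end{equation}
have Julia sets of dimension $1+\al$. The second bounds the hyperbolic
dimension: the transfer operator of the model is estimated, it is compared with
that of the entire function as in \cite{MZ}, and Bowen's formula \cite{BKZ} is
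applied. Recently Bergweiler, Cui and Wang \cite{BCW}, extending work of
Karpi\'nska \cite{Ka} and of Urba\'nski and Zdunik \cite{UZ} on exponential
maps, bounded the dimension of the non-escaping part of the Julia set under a
regularity condition, by repeatedly pulling back covers with Koebe's theorem.
Once that condition is checked for Stallard's functions, their result can
replace the second part. Stallard's theorem is then still needed.

We keep Stallard's model and prove both parts directly. The key is to consider,
for a forward invariant set $X\subset\J_f$, the $t$-dimensional Hausdorff
\emph{content} $m(r)$ of $\{\xi:e^\xi\in X,\ |\xi|\le r\}$. Unlike Hausdorff
measure, it is finite a priori. A single pull-back gives inequality \eqref{key}
below, which shows that $\sup_{r\ge1}m(r)/r$ is at most half of itself. So
$\HD(X)\le t$ as soon as $m(r)=O(r)$. This growth bound is obvious for compact
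$X$, and for $X=\J_f$ and $t>d$ it follows from \eqref{key} again. The lower
bound for $\HD(\J_f)$ is also an estimate of content. No measure is
constructed, and no distortion estimate for iterates is required.

Several ingredients come from earlier work. Logarithmic coordinates were
brought to this subject by Eremenko and Lyubich \cite{EL}. Our construction of
the entire function is the standard $\dbar$-version of the approximation by
Cauchy integrals used in \cite{St3,Re}. The small series in \eqref{choice}
corresponds to the one in \cite{Ka,UZ,BCW}. The count in Lemma~\ref{count}
corresponds to the one in the mass distribution argument of Bergweiler,
Karpi\'nska and Stallard \cite{BKS}. No theorem of these papers is assumed.

\subsection{Notation}
We write $\D(z,r)$ for the open disk with center $z$ and radius $r$, and put
$\D_r=\D(0,r)$ and $\cH_a=\{\xi:\Re\xi>a\}$. Logarithms and powers are
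principal branches. The numbers $1<s<d<2$ are fixed, and
\[
\al:=d-1\in(0,1).
\]
By $A\preceq B$ we mean $A\le CB$ with $C>0$ independent of the variables
involved. We write $A\asymp B$ if also $B\preceq A$.

\section{The model and the approximating entire function}

\subsection{General definitions}
For a transcendental entire function $f$, let $S(f)$ be the closure of the set
of its critical and finite asymptotic values. It is disjoint from every open
set over which $f$ is a covering. The function belongs to $\cB$ if $S(f)$ is
bounded. It is \emph{hyperbolic} if, in addition, every point of $S(f)$ lies in
the basin of an attracting cycle.

Suppose that a disk $\Delta$ satisfies
\begin{equation}\label{disjoint}
S(f)\subset\Delta\quad\text{and}\quad f(\ov\Delta)\subset\Delta .
\end{equation}
By the Schwarz lemma, $\ov\Delta$ then lies in the basin of an attracting fixed
point, so $f$ is hyperbolic. Such functions are said to be of \emph{disjoint
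type}.

\subsection{Construction and properties of the function $E$}
In logarithmic coordinates, the inverse of the model \eqref{model} is
$\xi\mapsto(\log\xi)^\al$. It shrinks a half-annulus of radius $e^n$ to a set of
size $n^{\al-1}$ near the point $n^\al$. We need an entire function with the
same behavior.

\begin{prop}\label{function}
There are an entire function $E$, constants $a,K\ge1$ and a holomorphic map
$\ph:\cH_a\to\C$ with the following properties.
\begin{enumerate}
\item The map $e^\ph$ sends $\cH_a$ conformally onto $\{z:|E(z)|>e^a\}$, and
$E(e^{\ph(\xi)})=e^\xi$.
\item Let $A_n:=\{\xi\in\cH_a:e^{n-1}\le|\xi|\le e^n\}$. For all large integers
$n$ and all distinct $\xi,\xi'\in A_n$,
\begin{gather}
|\ph(\xi)-n^\al|\le Kn^{\al-1},\label{position}\\
K^{-1}n^{\al-1}e^{-n}\le\frac{|\ph(\xi)-\ph(\xi')|}{|\xi-\xi'|}
\le Kn^{\al-1}e^{-n}.\label{lip}
\end{gather}
\end{enumerate}
\end{prop}

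\begin{proof}
Let $T=\{w:\Re w>1,\ |\Im w|<\pi\}$ and $\psi(w)=\exp(w^\al)$. On $T$ the map
$w^\al$ is injective, is real for real $w$, and has derivative of modulus less
than $1$. Hence $|\Im w^\al|<\pi$, and $\psi$ is univalent on $T$. As
$w\to\infty$ in $T$,
\begin{equation}\label{psi}
\psi(w)\to\infty,\qquad\psi'(w)\to\infty,\qquad\psi(w)=o(|e^w|).
\end{equation}
Take a smooth $\chi:\C\to[0,1]$ with bounded gradient that equals $1$ on
$\{\Re w\ge3,\ |\Im w|\le2\}$ and is supported in
$\{\Re w\ge2,\ |\Im w|\le3\}$. Cut off the model by setting
\[
F(\psi(w))=\chi(w)\exp(e^w)\quad\text{for }w\in T,
\qquad F=0\quad\text{outside }\psi(T).
\]
Since $\psi(\supp\chi)$ is closed in $\C$, the function $F$ is smooth. If
$\Re w>3$ and $\dbar\chi(w)\ne0$, then $2\le|\Im w|\le3$, so that
$\Re e^w\le-|e^w|/3$. By \eqref{psi} we get, for $z=\psi(w)$,
\[
|\dbar F(z)|=\frac{|\dbar\chi(w)|}{|\psi'(w)|}\exp(\Re e^w)\preceq e^{-|z|}.
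\]
Thus $\dbar F$ is bounded and integrable on $\C$. Its Cauchy transform
$u=\frac1{\pi z}*\dbar F$ is therefore bounded and continuous, and
$\dbar u=\dbar F$ in the sense of distributions. By Weyl's lemma,
\[
E:=F-u
\]
is entire.

(1) For $\Re\zeta>e^3$ we have $E(\psi(\log\zeta))=e^\zeta+O(1)$. Hence, in some
right half-plane,
\[
E(\psi(\log\zeta))=e^{\zeta+\eta(\zeta)}
\]
with $\eta$ holomorphic and $\eta(\zeta)=O(e^{-\Re\zeta})$. Using Cauchy's
estimate, choose $a$ so large that $|\eta|,|\eta'|\le1/2$ on $\ov\cH_{a-1}$ and
$e^a-\sup|u|>e^{a-1}$. For $\xi\in\cH_a$, the map $\zeta\mapsto\xi-\eta(\zeta)$
is a contraction of $\ov\cH_{a-1}$ into itself. So $\zeta+\eta(\zeta)=\xi$ has a
unique solution $\zeta=g(\xi)$ there. The map $g$ is holomorphic and
$2$-bi-Lipschitz, and $|g(\xi)-\xi|\le1/2$. Put
\[
\ph(\xi):=(\log g(\xi))^\al .
\]
Then $e^\ph=\psi\circ\log\circ\,g$ is univalent and $E(e^{\ph(\xi)})=e^\xi$.

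Conversely, let $|E(z)|>e^a$. Then $|F(z)|>e^{a-1}$, so $z=\psi(\log\zeta)$ for
some $\zeta\in\cH_{a-1}$. The point $\xi=\zeta+\eta(\zeta)$ has real part
$\log|E(z)|>a$. Hence $\zeta=g(\xi)$ and $z=e^{\ph(\xi)}$.

(2) Write $\ph(\xi)=\bigl(n+\log(e^{-n}g(\xi))\bigr)^\al$. For $n\ge2$ and
$\xi\in A_n$, the point $e^{-n}g(\xi)$ lies in the fixed compact set
$\{\Re\zeta\ge0,\ 1/4\le|\zeta|\le2\}$. On this set $\log$ is bi-Lipschitz and
has modulus less than $3$. On $\D(n,3)$ the derivative of $w^\al$ equals
$\al n^{\al-1}(1+O(1/n))$. Integrating it along segments gives
\eqref{position} and \eqref{lip}.
\end{proof}

By (1), $E$ is a universal covering over $\{|z|>e^a\}$. So $E$ is
transcendental and $S(E)\subset\ov\D_{e^a}$.

\subsection{A disjoint type version of $E$}\label{sec:f}
Fix an integer $N$ so large that $R:=e^N>a$, that \eqref{position} and
\eqref{lip} hold for $n\ge N$, and that
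\begin{equation}\label{choice}
KN^{\al-1}<1,\qquad 3K^2\sum_{n\ge N}e^{-n(s-1)}\le\frac12 .
\end{equation}
The function of Theorem~\ref{main} will be
\[
f(z):=E(e^{-R}z).
\]
Put $\Delta:=\D_{e^R}$ and $\ph_k:=\ph+R+2\pi ik$ for $k\in\Z$. Write
$\widetilde X:=\exp^{-1}(X)$. For $X\subset\C\setminus\Delta$ we have
$\HD(\widetilde X)=\HD(X)$, and Proposition~\ref{function}(1) gives
\begin{equation}\label{pull}
\exp^{-1}\bigl(f^{-1}(X)\bigr)
=\bigcup_{k\in\Z}\ph_k(\widetilde X)
=\bigcup_{k\in\Z}\,\bigcup_{n\ge N}\ph_k(\widetilde X\cap A_n).
\end{equation}
By \eqref{position} and \eqref{choice},
\begin{equation}\label{cell}
\ph_k(A_n)\subset\D(R+n^\al+2\pi ik,\,1)\subset\cH_R\qquad\text{for }n\ge N.
\end{equation}
As $|f(0)|\le e^a$, it follows that $|f(z)|\ge e^R$ implies $|z|>e^R$. Also
$S(f)=S(E)\subset\Delta$. Thus \eqref{disjoint} holds, and $f$ is a hyperbolic
function in $\cB$. The set
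\[
J:=\{z:f^j(z)\notin\Delta\text{ for all }j\ge0\}
\]
is the complement of an attracting basin, so
\begin{equation}\label{julia}
\partial J\subset\J_f\subset J .
\end{equation}

\section{Hausdorff content}

For $t>0$, the Hausdorff content of $Y\subset\C$ is
\[
\Lambda_t(Y):=\inf_{\cU}\sum_{U\in\cU}(\diam U)^t,
\]
where $\cU$ runs over all countable covers of $Y$, by sets of any size. It is
monotone and countably subadditive, an $L$-Lipschitz map multiplies it by at
most $L^t$, and $\HD(Y)=\inf\{t:\Lambda_t(Y)=0\}$. The infimum defining
$\Lambda_t$ is unchanged if only open covers are allowed.

\subsection{Upper estimates}

\begin{lem}\label{absorb}
Let $f(X)\subset X\subset J$ and $s\le t\le2$, and put
$m(r):=\Lambda_t(\widetilde X\cap\ov\D_r)$. Then, for $r\ge1$,
\begin{equation}\label{key}
m(r)\le3K^2r\sum_{N\le n\le r^{1/\al}}n^{(\al-1)t}e^{-nt}\,m(e^n).
\end{equation}
If $m(r)=O(r)$ as $r\to\infty$, then $\HD(X)\le t$.
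\end{lem}

\begin{proof}
Since $X\subset f^{-1}(X)$, the sets $\ph_k(\widetilde X\cap A_n)$ in
\eqref{pull} cover $\widetilde X$. By \eqref{lip}, each has content at most
$K^2n^{(\al-1)t}e^{-nt}m(e^n)$. By \eqref{cell}, it can meet $\ov\D_r$ only if
$n^\al\le r$ and $|k|\le r$, which leaves at most $3r$ values of $k$. This
proves \eqref{key}.

If $M:=\sup_{r\ge1}m(r)/r$ is finite, then \eqref{key} and \eqref{choice} give
\[
M\le3K^2M\sum_{n\ge N}e^{-n(t-1)}\le M/2 .
\]
So $M=0$, and $\Lambda_t(\widetilde X)=0$.
\end{proof}

\begin{prop}\label{upper}
We have $\HypDim(f)\le s$ and $\HD(J)\le d$.
\end{prop}

\begin{proof}
Let $X$ be a hyperbolic set and let $t=s$. As $X$ is a compact subset of $J$,
the set $\widetilde X$ lies in a vertical strip. So $\widetilde X\cap\ov\D_r$ is
covered by $O(r)$ unit squares, and Lemma~\ref{absorb} gives $\HD(X)\le s$.

Now let $X=J$ and $d<t\le2$, so that $(\al-1)t\le\al^2-1$. Inserting the trivial
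bound $m(e^n)\le(2e^n)^t$ into \eqref{key}, we get
\[
m(r)\preceq r\sum_{1\le n\le r^{1/\al}}n^{\al^2-1}\preceq r^{1+\al}=r^d .
\]
Inserting this improved bound into \eqref{key}, we get
\[
m(r)\preceq r\sum_{n\ge1}e^{-n(t-d)}\preceq r .
\]
By Lemma~\ref{absorb}, $\HD(J)\le t$. Now let $t\to d$.
\end{proof}

\subsection{The lower estimate}
Fix $t\in(0,d)$. In this subsection, implied constants depend only on $\al$, $K$
and $t$. For a large integer $n$ put
\[
x:=e^n,\qquad\delta:=x^{1-1/\al}<1 .
\]
The \emph{cells} of $A_n$ are the sets $\ph_k(A_l)$, indexed by the pairs
$(l,k)\in\N\times\Z$ with
\[
x/2\le l^\al\le2x/3,\qquad0\le2\pi k\le x/4 .
\]
Their number is
\[
\nu\asymp x^{1/\al}\cdot x=(x/\delta)^d .
\]
These pairs satisfy $l^{\al-1}\asymp\delta$ and
$x/2\le|l^\al+2\pi ik|\le3x/4$. For large $n$ we also have $l\ge n$, and
\eqref{cell} shows that the cells lie in $A_n$.

\begin{lem}\label{count}
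A set of diameter $\rho$ meets $O(1)$ cells if $\rho\le\delta$, and
$O(\nu\rho^t/x^t)$ cells if $\rho>\delta$.
\end{lem}

\begin{proof}
By \eqref{position}, the cell $\ph_k(A_l)$ lies within $O(\delta)$ of the point
$R+l^\al+2\pi ik$. These points form a grid with horizontal spacing
$\asymp\delta$ and vertical spacing $2\pi$. So the set meets
$O\bigl((1+\rho/\delta)(1+\rho)\bigr)$ cells, which settles the case
$\rho\le\delta$. If $\delta<\rho\le x$, then
$\rho\le\rho^\al x^{1-\al}=(\rho/\delta)^\al$, and therefore
\[
(1+\rho/\delta)(1+\rho)\le4(\rho/\delta)^d\asymp\nu(\rho/x)^d\le\nu(\rho/x)^t .
\]
If $\rho>x$, the trivial bound $\nu$ suffices.
\end{proof}

\begin{prop}\label{lower}
We have $\HD(J)\ge d$.
\end{prop}

\begin{proof}
The closed sets $Y_j:=\{\xi:f^j(e^\xi)\notin\Delta\}$ decrease from
$Y_0=\ov\cH_R$ to $\widetilde J$, and $\ph_k(Y_j)\subset Y_{j+1}$ by
\eqref{pull}. We claim that, if $c>0$ is small enough and $n_0$ is large enough,
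then
\begin{equation}\label{claim}
\Lambda_t(Y_j\cap A_n)\ge c\,e^{nt}\qquad\text{for all }j\ge0,\ n\ge n_0 .
\end{equation}
The set $Y_0\cap A_n$ contains $\D(3x/4,x/4)$ once $x\ge2R$. So \eqref{claim}
holds for $j=0$ if $c\le\Lambda_t(\D_{1/4})$, and this content is positive
because $t<2$.

Assume \eqref{claim} for some $j$ and all $n\ge n_0$. Fix $n\ge n_0$, let $\cU$
be a countable cover of $Y_{j+1}\cap A_n$, and put
$\Sigma:=\sum_{U\in\cU}(\diam U)^t$. Call $U\in\cU$ small if
$\diam U\le\delta$, and large otherwise. By Lemma~\ref{count}, only
$O(\nu\Sigma/x^t)$ cells meet a large set.

In each remaining cell $\ph_k(A_l)$, the subset $\ph_k(Y_j\cap A_l)$ is covered
by the small sets that meet the cell. By \eqref{lip} and the induction
hypothesis, this subset has content at least
\[
\bigl(K^{-1}l^{\al-1}e^{-l}\bigr)^t\,c\,e^{lt}\asymp c\,\delta^t .
\]
Since each small set meets $O(1)$ cells, there are $O(\Sigma/(c\delta^t))$
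remaining cells. Altogether,
\[
\nu\preceq\frac{\nu\Sigma}{x^t}+\frac{\Sigma}{c\,\delta^t}.
\]
As $\nu\delta^t\asymp x^t\,x^{(d-t)/\al}$, this means that
\[
c\,x^t\le C\bigl(c+x^{-(d-t)/\al}\bigr)\Sigma ,
\]
where $C$ depends only on $\al$, $K$ and $t$. We may thus require from the
outset that $C\bigl(c+e^{-n_0(d-t)/\al}\bigr)\le1$. Then $\Sigma\ge cx^t$, which
is \eqref{claim} for $j+1$.

The sets $Y_j\cap A_{n_0}$ are compact and decrease to
$\widetilde J\cap A_{n_0}$. So every open cover of the latter set covers one of
them, and \eqref{claim} gives $\Lambda_t(\widetilde J)>0$. Since $t\in(0,d)$ was
arbitrary, $\HD(J)\ge d$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The function $f$ of Section~\ref{sec:f} is hyperbolic and belongs to $\cB$. By
Propositions~\ref{upper} and~\ref{lower}, $\HypDim(f)\le s$ and $\HD(J)=d$.
Since $d<2$, the closed set $J$ has no interior. Thus $J=\partial J$, and
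\eqref{julia} gives $J=\J_f$. Consequently
\[
\HypDim(f)\le s<d=\HD(\J_f)<2 ,
\]
as required. \qed

\begin{thebibliography}{99}

\bibitem{AL}
A.~Avila and M.~Lyubich,
\emph{Lebesgue measure of Feigenbaum Julia sets},
Ann. of Math. (2) \textbf{195} (2022), 1--88.

\bibitem{BKZ}
K.~Bara\'nski, B.~Karpi\'nska and A.~Zdunik,
\emph{Bowen's formula for meromorphic functions},
Ergodic Theory Dynam. Systems \textbf{32} (2012), 1165--1189.

\bibitem{BCW}
W.~Bergweiler, W.~Cui and L.~Wang,
\emph{On the Hausdorff dimension of the set of non-escaping points in the Julia
set}, arXiv:2609.15412 (2026).

\bibitem{BKS}
W.~Bergweiler, B.~Karpi\'nska and G.~M. Stallard,
\emph{The growth rate of an entire function and the Hausdorff dimension of its
Julia set}, J. Lond. Math. Soc. (2) \textbf{80} (2009), 680--698.

\bibitem{EL}
A.~E. Eremenko and M.~Yu. Lyubich,
\emph{Dynamical properties of some classes of entire functions},
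Ann. Inst. Fourier (Grenoble) \textbf{42} (1992), 989--1020.

\bibitem{Ka}
B.~Karpi\'nska,
\emph{Area and Hausdorff dimension of the set of accessible points of the Julia
sets of $\lambda e^z$ and $\lambda\sin z$},
Fund. Math. \textbf{159} (1999), 269--287.

\bibitem{MU}
V.~Mayer and M.~Urba\'nski,
\emph{On hyperbolic dimension gap for entire functions},
arXiv:2306.02627 (2023).

\bibitem{MZ}
V.~Mayer and A.~Zdunik,
\emph{The failure of Ruelle's property for entire functions},
arXiv:1902.03753 (2019).

\bibitem{Re}
L.~Rempe-Gillen,
\emph{Hyperbolic entire functions with full hyperbolic dimension and
approximation by Eremenko--Lyubich functions},
Proc. Lond. Math. Soc. (3) \textbf{108} (2014), 1193--1225.

\bibitem{Sh}
M.~Shishikura,
\emph{The Hausdorff dimension of the boundary of the Mandelbrot set and Julia
sets}, Ann. of Math. (2) \textbf{147} (1998), 225--267.

\bibitem{St3}
G.~M. Stallard,
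\emph{The Hausdorff dimension of Julia sets of entire functions III},
Math. Proc. Cambridge Philos. Soc. \textbf{122} (1997), 223--244.

\bibitem{St99}
G.~M. Stallard,
\emph{The Hausdorff dimension of Julia sets of hyperbolic meromorphic
functions}, Math. Proc. Cambridge Philos. Soc. \textbf{127} (1999), 271--288.

\bibitem{St4}
G.~M. Stallard,
\emph{The Hausdorff dimension of Julia sets of entire functions IV},
J. London Math. Soc. (2) \textbf{61} (2000), 471--488.

\bibitem{UZ}
M.~Urba\'nski and A.~Zdunik,
\emph{The finer geometry and dynamics of the hyperbolic exponential family},
Michigan Math. J. \textbf{51} (2003), 227--250.

\end{thebibliography}

\end{document}
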